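\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}

\title[The multiplicity bound for Serre liftable modules]{A counting proof of the multiplicity bound for Serre liftable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

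\begin{document}

\begin{abstract}
KC and Soto Levins proved that lengths and intersection multiplicities involving a Serre liftable module are bounded below by a Hilbert-Samuel multiplicity. We give a short proof of their theorem, in which results of Serre, Skalit, and Lichtenbaum are replaced by a count of generators and relations over a discrete valuation ring. The length bound then requires no homological algebra. The bound on intersection multiplicities appeals once to Gabber's non-negativity theorem, which we show it implies.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $Q\to R$ be a surjection of noetherian local rings with $Q$ regular, and let $M$ be a finitely generated $R$-module. Following KC and Soto Levins \cite{KS}, a finitely generated $Q$-module $L$ is a \textit{Serre lift} of $M$ if
\[ L\otimes_Q R\cong M \qquad\text{and}\qquad \dim Q-\dim L=\dim R-\dim M. \]
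The classical lifts, for which the higher Tor modules of $L$ and $R$ vanish, are examples \cite[Proposition 1.6]{KS}. In this paper, we give a simpler proof of the main theorem on such modules.

That theorem was motivated by two conjectures. The first, due to Iyengar, Ma, and Walker \cite[Conjecture 1]{IMW}, predicts that a nonzero $R$-module of finite length and finite projective dimension has length at least the Hilbert-Samuel multiplicity $e(R)$. The second is Serre's conjecture on the positivity of the intersection multiplicity $\chi^R$ over a regular local ring. It has recently been proved by OpenAI \cite{OpenAI}, with further proofs by Ma \cite{Ma} and Lau \cite{Lau}. Those proofs use perfectoid methods or alterations, and they play no role here. For Serre liftable modules one has the following quantitative statement \cite[Theorem 2.1]{KS}.

\begin{introthm}\label{intro}
Suppose a nonzero module $M$ over a local ring $R$ has a Serre lift $L$ to an unramified regular local ring $(Q,\m)$. If $N$ is a finitely generated $R$-module such that $\ell(M\otimes_RN)<\infty$ and $\dim M+\dim N=\dim R$, then
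\[ \ell(M\otimes_RN)\geq e(L)e(N)\geq e(N). \]
If in addition $R=Q/(f)$ with $f\in\m\setminus\m^2$, then $\chi^R(M,N)\geq e(L)e(N)\geq e(N)$.
\end{introthm}

The proof in \cite{KS} draws on three theorems over $Q$: Serre's positivity theorem \cite[Chapter V]{Serre}, Lichtenbaum's inequality $\ell(L\otimes_QN)\geq\chi^Q(L,N)$ \cite{Lichtenbaum}, and the bound $\chi^Q(L,N)\geq e(L)e(N)$. The last is due to Serre in equal characteristic and to Skalit \cite[Theorem A]{Skalit} in mixed characteristic; Skalit notes that it was known to Gabber. Its heart is an estimate for the multiplicity of a completed tensor product over a discrete valuation ring \cite[Theorem 2.2]{Skalit}. Skalit obtains this by enlarging the residue field, passing to domains in a Grothendieck group, and using minimal reductions to project onto a hypersurface.

We assume none of these theorems. Our main input is that a module of length $r$ over a discrete valuation ring is presented by a triangular $r\times r$ matrix, and that this matrix can be chosen to raise a given adic filtration by one step. Comparing the lengths of its source and target after truncation gives a term-by-term form of Skalit's estimate, for arbitrary modules and in all characteristics at once; see Lemma~\ref{count}. The length bound follows in a few lines. The count is of the kind familiar from the Golod-Shafarevich inequality \cite{GS} and from Singh's formula for the Hilbert function of a hypersurface section \cite{Singh}. The surrounding framework is Serre's reduction to the diagonal, and the last step, from $\chi^Q$ to $\chi^R$, is taken from \cite{KS}.

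That last step uses Gabber's non-negativity theorem, which we cite and do not reprove. In the final section, we show that this dependence is forced by the statement: the second assertion of Theorem~\ref{intro} implies Gabber's theorem for every regular local ring; see Example~\ref{gabberneeded}.

\section{Hilbert functions of tensor products.}

\noindent All rings are noetherian and local, and the modules $H$, $L$, $M$, $N$ are finitely generated. A regular local ring $(Q,\m,k)$ is \textit{unramified} if it contains a field or if the characteristic of $k$ does not lie in $\m^2$. For the standard facts on Hilbert functions and multiplicities, see \cite[Chapter 4]{BH}.

\begin{chunk}
Let $L$ and $N$ be nonzero modules over $(Q,\m,k)$. Set
\[ h_L(i)=\ell(\m^iL/\m^{i+1}L) \qquad\text{and}\qquad c_s(L,N)=\sum_{i+j=s}h_L(i)h_N(j). \]
One has $\sum_i h_L(i)t^i=q(t)/(1-t)^{\dim L}$ for a polynomial $q$ with $q(1)=e(L)\geq1$. Multiplying this series by the one for $N$ shows that, for any $n\geq0$,
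\begin{equation}\label{limit}
\lim_{s\to\infty}\frac{c_s(L,N)}{\binom{s+n}{n}}=
\begin{cases}
e(L)e(N)&\text{if }\dim L+\dim N=n+1,\\
\infty&\text{if }\dim L+\dim N>n+1.
\end{cases}
\end{equation}
\end{chunk}

\begin{chunk}\label{setup}
Suppose $Q$ is a complete unramified regular local ring of dimension $n+1\geq1$. By Cohen's structure theorem \cite[Theorem 29.7]{Matsumura}, $Q=V[[\x]]$, where $\x=x_1,\dots,x_n$ and $V$ is a complete discrete valuation ring with uniformizer $\pi$. In equal characteristic, take $V=k[[\pi]]$.

Let $S=V[[\x,\y]]$, where $\y=y_1,\dots,y_n$, and let $\n$ be its maximal ideal. The rings $V$, $Q$, and $S$ share a residue field, so lengths may be computed over any of them. Regard $N$ as a $V[[\y]]$-module by renaming the variables, and form the completed tensor product
\[ T=L\otimes_{V[[\x]]}S\otimes_{V[[\y]]}N. \]
This is a finitely generated $S$-module. With $z_i=x_i-y_i$ we have $S/(\z)=Q$, and hence $T/(\z)T\cong L\otimes_QN$.
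\end{chunk}

\begin{lemma}\label{count}
In the notation of \ref{setup}, $\ell(T/\n^{s+1}T)\geq c_s(L,N)$ for every $s\geq0$.
\end{lemma}

\begin{proof}
Set $\overline L=L/\m^{s+1}L$. For $i=0,\dots,s$ in turn, lift a $k$-basis of $\m^i\overline L/\m^{i+1}\overline L$ to $\m^i\overline L$. Call the resulting elements $u_1,\dots,u_r$, and set $d_a=i$ if $u_a$ was chosen at step $i$. Then $r=\ell(\overline L)$ and $\m^i\overline L=\sum_{d_a\geq i}Vu_a$. As $\pi\in\m$, there are relations
\[ \pi u_a-\sum_{b\,:\,d_b>d_a}v_{ba}u_b=0 \qquad\text{with } v_{ba}\in V. \]
Let $A$ be the $r\times r$ matrix having these relations as its columns. It is triangular with $\pi$ along the diagonal, so its cokernel has length $r$. This cokernel maps onto $\overline L$, and is therefore isomorphic to it. Thus $\overline L\otimes_VN$ is the cokernel of $A\colon N^r\to N^r$.

Since $S/(\pi,\x)^{s+1}S\cong (Q/\m^{s+1})\otimes_VV[[\y]]$, we have $T/(\pi,\x)^{s+1}T\cong\overline L\otimes_VN$. Since $\n^{s+1}=\sum_i(\pi,\x)^i(\pi,\y)^{s+1-i}$, the image of $\n^{s+1}T$ in this module is
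\[ \sum_{i}\sum_{a\,:\,d_a\geq i}u_a\otimes\m^{s+1-i}N=\sum_a u_a\otimes\m^{s+1-d_a}N. \]
Hence $T/\n^{s+1}T$ is the cokernel of the composite
\[ N^r\xrightarrow{\ A\ }N^r\longrightarrow\bigoplus_{a}N/\m^{s+1-d_a}N. \]
This composite kills the submodule $\m^{s-d_a}N$ of the $a$th summand of its source, because $\pi\in\m$ and because $d_b>d_a$ implies $s-d_a\geq s+1-d_b$. So there is an exact sequence
\[ \bigoplus_aN/\m^{s-d_a}N\longrightarrow\bigoplus_aN/\m^{s+1-d_a}N\longrightarrow T/\n^{s+1}T\longrightarrow0. \]
Taking lengths gives $\ell(T/\n^{s+1}T)\geq\sum_ah_N(s-d_a)=c_s(L,N)$.
\end{proof}

\begin{proposition}\label{length}
Let $L$ and $N$ be nonzero modules over an unramified regular local ring $Q$, with $\ell(L\otimes_QN)<\infty$. Then $\dim L+\dim N\leq\dim Q$. If equality holds, then $\ell(L\otimes_QN)\geq e(L)e(N)$.
\end{proposition}

\begin{proof}
The statement is clear over a field and is unaffected by completion, so we may work in the setting of \ref{setup}. The module $(\z)^jT/(\z)^{j+1}T$ is a quotient of a direct sum of copies of $T/(\z)T\cong L\otimes_QN$, one for each monomial of degree $j$ in $\z$. There are $\binom{s+n}{n}$ monomials of degree at most $s$. As $(\z)\subseteq\n$, Lemma~\ref{count} yields
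\begin{equation}\label{chain}
c_s(L,N)\leq\ell(T/\n^{s+1}T)\leq\ell(T/(\z)^{s+1}T)\leq\binom{s+n}{n}\ell(L\otimes_QN).
\end{equation}
Divide by $\binom{s+n}{n}$ and apply \eqref{limit}.
\end{proof}

This is all that the length bound requires. For intersection multiplicities, we identify the growth rate of the third term in \eqref{chain}.

\begin{chunk}
When $Q$ is regular and $\ell(L\otimes_QN)<\infty$, Serre's \textit{intersection multiplicity} is
\[ \chi^Q(L,N)=\sum_{i\geq0}(-1)^i\ell(\Tor_i^Q(L,N)). \]
It is symmetric, and additive on short exact sequences in each variable. Suppose $g\in\m\setminus\m^2$ annihilates $N$, and let $Q'$ be the regular ring $Q/(g)$. The spectral sequence $\Tor^{Q'}_i(\Tor^Q_j(L,Q'),N)\Rightarrow\Tor^Q_{i+j}(L,N)$ is concentrated in the rows $j=0,1$. It has finitely many nonzero terms, all of finite length, and so
\begin{equation}\label{change}
\chi^Q(L,N)=\chi^{Q'}(L/gL,N)-\chi^{Q'}(\ann_L(g),N).
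\end{equation}

We also recall the Koszul formula for multiplicity \cite[Chapter IV, Theorem 1]{Serre}. If $T$ is a finitely generated module over a local ring, and $\z=z_1,\dots,z_n$ are elements of the maximal ideal with $\ell(T/(\z)T)<\infty$, then
\begin{equation}\label{koszul}
\sum_{i\geq0}(-1)^i\ell(\HH_i(\z;T))=\lim_{s\to\infty}\frac{\ell(T/(\z)^{s+1}T)}{\binom{s+n}{n}}.
\end{equation}
\end{chunk}

\begin{proposition}\label{euler}
Under the hypotheses of Proposition~\ref{length}, $\chi^Q(L,N)\geq0$. If $\dim L+\dim N=\dim Q$, then $\chi^Q(L,N)\geq e(L)e(N)$.
\end{proposition}

\begin{proof}
As before, we may work in the setting of \ref{setup}. Filter $L$ and $N$ by modules of the form $Q/\p$ with $\p$ prime. The number $\chi^Q(L,N)$ is the sum of the intersection multiplicities of all pairs of factors. The number $e(L)$ is the sum of the multiplicities of the factors of $L$ of dimension $\dim L$, and likewise for $N$. It therefore suffices to prove both assertions when $L$ and $N$ are themselves of the form $Q/\p$.

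Suppose $\pi$ annihilates both modules. Then $\chi^Q(L,N)=0$ by \eqref{change} with $g=\pi$. Proposition~\ref{length}, applied over $k[[\x]]$, gives $\dim L+\dim N<\dim Q$, so there is nothing more to prove.

Otherwise we may assume, by symmetry, that $\pi$ is a nonzerodivisor on $N$. Set $N'=S\otimes_{V[[\y]]}N\cong N[[\x]]$. The sequence $\pi,\x$ is regular on $N'$, so $\Tor_1^Q(k,N')=0$, where $Q=V[[\x]]\subseteq S$. As $N'$ is finitely generated over $S$, it is flat over $Q$ by the local criterion for flatness \cite[Theorem 22.3]{Matsumura}. Since $S=V[[\y,\z]]$, the sequence $\z$ is also regular on $N'$, and $N'/(\z)N'\cong N$ as $Q$-modules. Thus the Koszul complex $K(\z;N')$ is a flat resolution of $N$ over $Q$. Tensoring it with $L$ gives $K(\z;T)$, whence $\Tor_i^Q(L,N)\cong\HH_i(\z;T)$. By \eqref{koszul},
\[ \chi^Q(L,N)=\lim_{s\to\infty}\frac{\ell(T/(\z)^{s+1}T)}{\binom{s+n}{n}}\geq0. \]
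When $\dim L+\dim N=n+1$, this limit is at least $e(L)e(N)$ by \eqref{chain} and \eqref{limit}.
\end{proof}

\section{Main Results.}

\begin{chunk}\label{gabber}
Gabber's non-negativity theorem states that $\chi^R(H,N)\geq0$ whenever $R$ is a regular local ring and $H$, $N$ are finitely generated $R$-modules with $\ell(H\otimes_RN)<\infty$; see \cite[Section 6.1]{Berthelot} or \cite{Roberts}.
\end{chunk}

\begin{theorem}\label{main}
Suppose a nonzero module $M$ over a local ring $R$ has a Serre lift $L$ to an unramified regular local ring $(Q,\m)$. If $N$ is a finitely generated $R$-module such that $\ell(M\otimes_RN)<\infty$ and $\dim M+\dim N=\dim R$, then
\[ \ell(M\otimes_RN)\geq e(L)e(N)\geq e(N). \]
If in addition $R=Q/(f)$ with $f\in\m\setminus\m^2$, then $\chi^R(M,N)\geq e(L)e(N)\geq e(N)$.
\end{theorem}

\begin{proof}
The dimension and multiplicity of $N$ are the same over $Q$ as over $R$. The definition of a Serre lift gives
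\[ L\otimes_QN\cong M\otimes_RN \qquad\text{and}\qquad \dim L+\dim N=\dim Q. \]
As $e(L)\geq1$, the first assertion is Proposition~\ref{length}.

Now let $R=Q/(f)$ and set $H=\ann_L(f)$. This is an $R$-module, and $H\otimes_RN$ has finite length because $H\subseteq L$. We obtain
\[ \chi^R(M,N)=\chi^Q(L,N)+\chi^R(H,N)\geq\chi^Q(L,N)\geq e(L)e(N) \]
from \eqref{change}, \ref{gabber}, and Proposition~\ref{euler}, in that order.
\end{proof}

\begin{remark}
Gabber's theorem serves only to discard the term $\chi^R(H,N)$. It is not needed when $L$ is a classical lift, since then $H=0$. Nor is it needed when $R$ is unramified, since then Proposition~\ref{euler} applies over $R$.
\end{remark}

\section{Examples.}

In this section, we show that the count above is sharp, and that Gabber's theorem is a consequence of Theorem~\ref{main}.

\begin{example}
In the setting of \ref{setup}, fix $0\leq b\leq n$ and take $L=Q/(\pi,x_1,\dots,x_b)$ and $N=Q/(x_{b+1},\dots,x_n)$. These are regular local rings whose dimensions add up to $n+1$, so $c_s(L,N)=\binom{s+n}{n}$. As $L\otimes_QN=k$, every inequality in \eqref{chain} is an equality for every $s$.
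\end{example}

\begin{example}\label{gabberneeded}
Let $R$ be a regular local ring, and let $H$ and $N$ be nonzero $R$-modules with $\ell(H\otimes_RN)<\infty$. We deduce $\chi^R(H,N)\geq0$ from the inequality $\chi^R(M,N)\geq e(N)$ in Theorem~\ref{main}. After completing, Cohen's structure theorem lets us write $R=Q/(f)$, with $(Q,\m)$ an unramified regular local ring and $f\in\m\setminus\m^2$.

Set $b=\dim N$. By prime avoidance, choose $\bm a=a_1,\dots,a_b$ in $\m$ that form a system of parameters for $N$ and part of a system of parameters for $R$. For $j\geq0$, put
\[ L_j=Q/(\bm a)\oplus H^{\oplus j} \qquad\text{and}\qquad M_j=L_j\otimes_QR=R/(\bm a)\oplus H^{\oplus j}. \]
Serre's dimension inequality over the regular ring $R$ \cite[Chapter V, Theorem 3]{Serre} says that $\dim H\leq\dim R-b$. Hence $\dim L_j=\dim Q-b$ and $\dim M_j=\dim R-b$, so $L_j$ is a Serre lift of $M_j$. Also $M_j\otimes_RN$ has finite length. Theorem~\ref{main} now gives
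\[ \chi^R(R/(\bm a),N)+j\,\chi^R(H,N)\geq e(N) \qquad\text{for all } j\geq0, \]
which forces $\chi^R(H,N)\geq0$. Any proof of the second assertion of Theorem~\ref{main} must therefore either use Gabber's theorem or supply a new proof of it.
\end{example}

\end{document}
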